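\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
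\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lin}{\mathcal L}
\newcommand{\fAlg}{\widehat{\operatorname{Alg}}{}}
\newcommand{\Prim}{\mathcal P}
\newcommand{\tPrim}{\widetilde{\mathcal P}}
\newcommand{\Indec}{\mathcal Q}
\newcommand{\uk}{\underline k}
\newcommand{\uE}{\underline E}

\title{Formal plethories over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer linearized flat formal plethories over a Pr\"ufer ring by means of their primitives and indecomposables. We remove both the Pr\"ufer and the flatness hypothesis. Over any graded commutative ring, formal algebra schemes form a bicomplete monoidal category, and a refinement of the primitives is a bilax monoidal functor on it. We also find the exact range in which the refinement is unnecessary. The classical primitives of all flat formal plethories inherit a bimonoid structure if and only if the ground ring has weak global dimension at most two, and the same condition characterizes bicompleteness of the category of flat formal algebra schemes. Without flatness, the bound for the primitives is zero.
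\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a graded commutative ring. A plethory over $k$, in the sense of Tall and Wraith \cite{TW} and of Borger and Wieland \cite{BW}, is a representable comonad on the category $\Alg_k$ of commutative $k$-algebras. The unstable operations of a cohomology theory do not quite form a plethory, for lack of a K\"unneth isomorphism. Bauer \cite{Bauer} therefore introduced \emph{formal} plethories, in which the comonad is only ind-representable. His main theorems describe the category in which these objects live \cite[Thm.~1.3]{Bauer}, construct them from cohomology theories \cite[Thm.~1.5]{Bauer}, and linearize them by primitives and indecomposables \cite[Thm.~1.12]{Bauer}. They concern flat objects over a Pr\"ufer ring. This excludes the coefficients of $MU$, of $BP$, and of $E(n)$ for $n\geq 2$, and Bauer expresses the hope that the Pr\"ufer condition can be removed. This paper determines how far that is possible.

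\begin{defn}
A \emph{formal scheme} over $k$ is a functor $X\colon\Alg_k\to\Set$ that is a small filtered colimit of representable functors. We write $X=\Spf\cO_X$ for a pro-algebra $\cO_X$, and call $X$ \emph{flat} if the terms of $\cO_X$ can be chosen flat over $k$. For a graded commutative ring $l$, a (flat) \emph{formal $l$-module scheme} or \emph{formal $l$-algebra scheme} is a functor $G$ from $\Alg_k$ to $\Mod_l$ or $\Alg_l$ whose homogeneous components $G_n=\Spf\cO_G^n$ are (flat) formal schemes. When $l$ is not mentioned, $l=k$. The category of formal algebra schemes is $\fAlg_k$, and $\fAlg_k^f$ is its full subcategory of flat objects.
\end{defn}

The first step is to leave the flat subcategory.

\begin{thm}\label{thm:structure}
Let $k$ and $l$ be arbitrary. The categories of formal $l$-module schemes and of formal $l$-algebra schemes over $k$ are complete and cocomplete, and contain a free object on every $\Z$-indexed family of formal schemes. Any two formal $l$-module schemes have a tensor product. Composition of functors is a monoidal structure on $\fAlg_k$, which acts on the category of formal schemes.
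\end{thm}

A \emph{formal plethory} is a comonoid in $(\fAlg_k,\circ)$. We do not include flatness in the definition.

Linearization will take values in the category $\Lin_k$ of accessible additive functors $\Mod_k\to\Mod_k$. This category is $2$-monoidal in the sense of Aguiar and Mahajan \cite{AM} under convolution $\boxtimes$ and composition, just as $\fAlg_k$ is under coproduct and composition. Its bimonoids are lax monoidal comonads. Its left exact objects are the \emph{formal bimodules} of \cite{Bauer}, that is, the functors represented in each degree by a pro-module.

For a formal module scheme $G$ with coaddition $\psi_+$, consider the map of pro-modules
\[
\partial=\psi_+-\id\otimes1-1\otimes\id\colon\cO_G^n\to\cO_G^n\otimes\cO_G^n,
\]
whose kernel $P_G^n$ is the pro-module of primitives. There are two ways to make a functor of a $k$-module $M$ out of it:
\begin{equation}\label{eq:prims}
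\Prim G(M)_n=\Hom(\ker\partial,M),\qquad
\tPrim G(M)_n=\coker\Hom(\partial,M).
\end{equation}
The first is Bauer's functor, which we call the \emph{classical primitives}. The second, the \emph{refined primitives}, determines the first: the restriction map $\tPrim G\to\Prim G$ is the universal map to a formal bimodule. It is an isomorphism on injective modules. The formal bimodule of indecomposables is denoted by $\Indec G$.

\begin{thm}\label{thm:linear}
For every graded commutative ring $k$, the functor
\[
\tPrim\colon\fAlg_k\to\Lin_k
\]
is bilax monoidal. The functor $\Indec\colon\fAlg_k\to\Lin_k$ is strong monoidal for composition and bilax monoidal without unit. In particular, for every formal plethory $A$, the functor $\tPrim A$ is a bimonoid and $\Indec A$ is a bimonoid without unit.
\end{thm}

The words ``without unit'' refer to the unit of $\boxtimes$. They cannot be omitted even over a field, and \cite[Thm.~1.12]{Bauer} has to be read with the same proviso (Remark~\ref{rem:nounit}).

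It remains to decide when the theory works in its original form, with flat objects and classical primitives. Let $\wdim k$ be the weak global dimension of $k$, computed with graded modules. Pr\"ufer rings have $\wdim k\leq1$. The multiplication of a formal algebra scheme $A$ is represented by maps $\psi_\times\colon\cO_A^{m+n}\to\cO_A^m\otimes\cO_A^n$. We say that the primitives of $A$ are \emph{closed under comultiplication} if $\psi_\times$ carries $P_A^{m+n}$ into the image of $P_A^m\otimes P_A^n$ for all $m$ and $n$.

\begin{thm}\label{thm:sharp}
For a graded commutative ring $k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\wdim k\leq2$.
\item[(b)] The category $\fAlg_k^f$ is complete and cocomplete.
\item[(c)] For every flat formal plethory $A$, the pro-modules $P_A^n$ are flat.
\item[(d)] For every flat formal plethory $A$, there is a bimonoid structure on $\Prim A$ for which $\tPrim A\to\Prim A$ is a map of bimonoids.
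\item[(e)] For every flat formal plethory $A$, the primitives of $A$ are closed under comultiplication.
\end{enumerate}
If $A$ is allowed to range over all formal plethories, then each of \textup{(c)}, \textup{(d)} and \textup{(e)} is equivalent to $\wdim k=0$.
\end{thm}

Thus the original form of the theory extends to rings such as $ku_*=\Z[u]$ and $E(2)_*$. It fails over $MU_*$, $BP_*$ and $E(n)_*$ for $n\geq3$, and also over $\Z/4$ and $\mathbf Q[\epsilon]/(\epsilon^2)$. To prove that (a) is necessary, we must realize an arbitrary module of linear relations as a retract of the primitives of a \emph{flat} formal module scheme, in any characteristic. We do this with the module of step functions, topologized by convergence in measure. Its countable compact subsets form an ind-profinite scheme that contains $k$ as a discrete submodule, and yet every additive function on it vanishes at $1$.

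Theorem~\ref{thm:linear} applies to topology as follows. For a ring spectrum $E$ and a CW-complex $X$, let $\hat E^*X$ be the pro-algebra $\{E^*K\}$ indexed by the finite subcomplexes of $X$. Let $\uE_n$ be the spaces of the $\Omega$-spectrum of $E$.

\begin{corollary}\label{cor:top}
Let $E$ be a homotopy commutative ring spectrum, with any coefficient ring, such that each $\hat E^*\uE_n$ is a flat pro-module. Then $A_E=\Spf\hat E^*\uE_*$ is a formal plethory that coacts on $\Spf\hat E^*X$ for every $X$, and $\tPrim A_E$ is a bimonoid. If $\wdim E_*\leq2$, then so is $\Prim A_E$.

The hypothesis holds if every $E_*\uE_n$ is flat. In that case
\[
\tPrim A_E(M)_n\cong(QE_*\uE_n\otimes M)_0,
\]
where $Q$ denotes the indecomposables for the Pontryagin product.
\end{corollary}

Apart from \cite{Bauer}, the closest earlier result is the theorem of Borger and Wieland \cite[\S\S8--11]{BW} that the additive elements of a plethory form a twisted bialgebra under flatness or splitting hypotheses. Example~\ref{exa:affine} shows that flatness of the plethory alone is not enough there. For spectra such as $MU$ and $BP$, the structure on $QE_*\uE_*$ in Corollary~\ref{cor:top} goes back to Boardman, Johnson and Wilson \cite{BJW}. Stacey and Whitehouse \cite{SW} and Mycroft and Whitehouse \cite{MW} treat plethories of unstable operations using filtered rings. Free formal groups were constructed under coalgebraic hypotheses by Strickland \cite{Strickland}, and tensor products of affine and formal groups over perfect fields were studied by Bauer and Carlson \cite{BC}.

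Two of our tools are borrowed. The $2$-monoidal structure on $\Lin_k$ is an additive version of one given by Garner and L\'opez Franco \cite[Prop.~50]{GL}. The group of step functions is that of Hartman and Mycielski \cite{HM}, and Lemma~\ref{lem:swindle} is an algebraic analogue of the absence of continuous functionals on $L^p$ for $p<1$ \cite{MDay}.

\subsection{Outline of the paper}
Section~\ref{sec:structure} proves Theorem~\ref{thm:structure} and the implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:sharp}. Section~\ref{sec:lin} sets up the category $\Lin_k$. Section~\ref{sec:linearization} proves Theorem~\ref{thm:linear} and its counterpart for classical primitives. Section~\ref{sec:sharp} constructs the counterexamples and completes the proof of Theorem~\ref{thm:sharp}. The short Section~\ref{sec:top} proves Corollary~\ref{cor:top}.

\section*{Notation and conventions}

Rings and modules are $\Z$-graded, maps have degree $0$, and $\otimes$ means $\otimes_k$ with the Koszul sign rule. We assume $k\neq0$. The graded module of homomorphisms is $\hom(M,N)$, and $\Hom(M,N)$ is its part of degree $0$. Identity functors are denoted by $J$. ``Left exact'' means ``preserving finite limits''.

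As in \cite[\S4]{Bauer}, the free algebra on an odd generator is exterior; that is, odd elements square to zero. Hence $\Sym L$ is a free module whenever $L$ is free, and $J$ is flat. This convention is used only in Example~\ref{exa:composite} and Section~\ref{sec:sharp}. The other arguments hold unchanged without it, and we drop it for Corollary~\ref{cor:top}.

Pro-modules form an abelian category in which every morphism has a level representation, and kernels and cokernels of these are computed levelwise \cite[Appendix]{ArM}. A pro-module is \emph{flat} if it is isomorphic to a system of flat modules. Tensoring with a flat pro-module is exact. A module that is a retract of a flat pro-module is a retract of a flat module, and so is flat.

The condition $\wdim k\leq2$ says that the kernel of any map between flat modules is flat. The same then holds for pro-modules. Since weak dimension is detected on quotients by finitely generated ideals, it suffices to test the condition on maps $L\to k$ with $L$ finitely generated free.

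\section{The categories of formal module and algebra schemes}\label{sec:structure}

As noted in \cite[\S6.1]{Bauer}, the category of pro-algebras is too large for a direct use of the adjoint functor theorem. We will see that a universal construction made with test algebras of bounded size remains universal when the bound is lifted.

\subsection{Restriction to small subcategories}

Let $\C$ be $\Alg_k$ or $\Mod_k$, and let $\V$ be $\Set$, $\Mod_l$ or $\Alg_l$. Let $\cS\subseteq\C$ be an essentially small full subcategory closed under finite limits and finite coproducts. A functor $\C\to\V$ is \emph{of type $\cS$} if each of its homogeneous components is a small filtered colimit of functors represented by objects of $\cS$.

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item If $X\colon\C\to\V$ is of type $\cS$ and $Y\colon\C\to\V$ is any functor, then $\Nat(X,Y)\to\Nat(X|_\cS,Y|_\cS)$ is bijective.
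\item Every left exact functor $\cS\to\V$ extends to a functor of type $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\V=\Set$. Then (1) follows from the Yoneda lemma. A left exact functor on $\cS$ has a cofiltered category of elements, so it is a filtered colimit of representable functors. The same colimit defines the extension in (2).

Since $\cS$ is closed under finite coproducts, set-valued functors of type $\cS$ are closed under finite products. By (1) for sets, finitary operations between such functors extend uniquely from $\cS$ to $\C$. Identities between these operations, and the compatibility of a transformation $X\to Y$ with them, can likewise be checked on $\cS$. This proves both statements for the other choices of $\V$.
\end{proof}

From now on $\kappa$ denotes an uncountable regular cardinal larger than $|k|$. The subcategory $\C^\kappa$ of objects of cardinality less than $\kappa$ is an admissible choice of $\cS$. Its objects are $\kappa$-presentable, and every object of $\C$ is the $\kappa$-filtered union of its subobjects in $\C^\kappa$. A functor $F$ is \emph{$\kappa$-accessible} if it preserves $\kappa$-filtered colimits, and \emph{accessible} if this holds for some $\kappa$. A $\kappa$-accessible functor is the left Kan extension of its restriction to $\C^\kappa$, so that
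\begin{equation}\label{eq:kan}
\Nat(F,Y)\cong\Nat(F|_{\C^\kappa},Y|_{\C^\kappa})\qquad\text{for every functor }Y.
\end{equation}
We recover a standard recognition principle.

\begin{corollary}\label{cor:recognition}
The components of a functor $X\colon\C\to\V$ are small filtered colimits of representable functors if and only if $X$ is accessible and left exact.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. If $X$ is left exact and $\kappa$-accessible, extend $X|_{\C^\kappa}$ to a functor $X'$ of type $\C^\kappa$. The map $X'\to X$ given by Lemma~\ref{lem:type} is an isomorphism on $\C^\kappa$. It is therefore an isomorphism everywhere, since both functors are $\kappa$-accessible.
\end{proof}

\subsection{Limits, colimits and composition}

\begin{prop}\label{prop:reflection}
Every accessible functor $F\colon\C\to\V$ has a universal map to an accessible left exact functor.
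\end{prop}

\begin{proof}
Let $F$ be $\kappa$-accessible and put $\cS=\C^\kappa$. The category of functors $\cS\to\V$ is locally presentable, and the left exact functors are closed in it under limits and filtered colimits. A full subcategory with these closure properties is reflective \cite[Thm.~2.48]{AR}. Reflect $F|_\cS$, and extend the result to a functor $F'$ of type $\cS$. For every left exact $Y\colon\C\to\V$, whether $\kappa$-accessible or not, Lemma~\ref{lem:type} and \eqref{eq:kan} give
\[
\Nat(F',Y)\cong\Nat(F'|_\cS,Y|_\cS)\cong\Nat(F|_\cS,Y|_\cS)\cong\Nat(F,Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Objectwise small limits of accessible left exact functors are accessible and left exact, and so are composites of such functors. By Corollary~\ref{cor:recognition}, this gives the limits, the monoidal structure and the action $(X,A)\mapsto X\circ A$.

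The objectwise colimit of a small diagram of accessible functors is accessible. So are the objectwise free module and free algebra on a family of formal schemes, and the objectwise tensor product $R\mapsto G(R)\otimes_lH(R)$. Applying Proposition~\ref{prop:reflection} to these functors gives the colimits, the free objects, and the universal recipient of a bilinear map from $G\times H$.
\end{proof}

\begin{prop}\label{prop:flatbicomplete}
If $\wdim k\leq2$, then $\fAlg_k^f$ is coreflective in $\fAlg_k$. In particular it is complete and cocomplete.
\end{prop}

\begin{proof}
Let $Y\in\fAlg_k$ be $\kappa$-accessible, and let $\cS$ consist of the flat algebras in $\Alg_k^\kappa$. This category is closed under tensor products and finite products, and by hypothesis under equalizers. Lemma~\ref{lem:type} gives a flat $Y^f$ of type $\cS$ and a map $Y^f\to Y$ that is an isomorphism on $\cS$.

Any subset of cardinality less than $\kappa$ of a flat algebra $R$ lies in a subalgebra belonging to $\cS$. Indeed, take the subalgebra it generates, adjoin the elements supplied by the equational criterion of flatness for each linear relation in that subalgebra, and repeat countably often. Hence $R$ is a $\kappa$-filtered union of objects of $\cS$, and $Y^f(R)\cong Y(R)$. By Lemma~\ref{lem:type}(1), applied with a larger cardinal, every map from a flat formal algebra scheme to $Y$ factors uniquely through $Y^f$.
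\end{proof}

Even over a Pr\"ufer ring, composition leads out of the flat subcategory. For the example we need the initial object of $\fAlg_k$, which is a special case of the following construction.

\subsection{Formal schemes from topological spaces}\label{subsec:spaces}

For a profinite space $S$, the algebra $C(S,k)$ of locally constant functions is a filtered colimit of finite products of copies of $k$, hence flat. A map $C(S,k)\to R$ is the same as a continuous map $\pi R\to S$, where $\pi R$ is the Stone space of the Boolean algebra of idempotents of $R_0$. Every countable compact Hausdorff space is profinite. A Hausdorff space $Y$ therefore defines a flat formal scheme
\[
\underline Y=\colim_{S}\Spec C(S,k),
\]
where $S$ runs through the countable compact subsets of $Y$. Its $R$-points are the continuous maps $\pi R\to Y$ with countable image. Thus $Y\mapsto\underline Y$ preserves finite products. Applied degreewise, it takes Hausdorff topological modules and algebras over the discrete ring $k$ to flat formal module and algebra schemes.

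An element of $\uk(R)$ is given by a finite decomposition $R=\prod R_i$ together with elements $\lambda_i\in k$. Formal schemes preserve finite products. It follows that $\uk$ is the initial object of $\fAlg_k$ (compare \cite[\S4]{Bauer}). It also follows that $G(R)$ is a $\uk(R)$-module for every formal module scheme $G$, and that natural $k$-bilinear maps between formal module schemes are $\uk(R)$-bilinear. So we can adjoin a unit to a non-unital formal algebra scheme $G$ by forming $\uk\oplus G$.

\begin{example}\label{exa:composite}
Let $k=\Z$. Consider the flat formal algebra schemes $A=\uk\oplus\Nil$, where $\Nil$ is the nilradical, and $B(R)=R[t]/(t^2-2t)$, where $|t|=0$. The nilpotent element $t\in B(\F_2)$ is an $\F_2$-point of $A\circ B$. If $A\circ B$ were flat, there would be a torsion-free algebra $R\to\F_2$ and a nilpotent element $x+yt\in B(R)$ with $y\mapsto1$. Setting $t=0$ and $t=2$ shows that $2y$ is nilpotent. Then $y$ is nilpotent, which is absurd.

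In \cite[\S8]{Bauer} the composite is formed inside the flat category, and agrees with $A\circ B$ on flat algebras. This makes no difference for maps out of a flat object, such as the comultiplication of a flat formal plethory.
\end{example}

\section{The \texorpdfstring{$2$}{2}-monoidal category of additive functors}\label{sec:lin}

We recall the terminology of \cite[Ch.~6]{AM}. A \emph{$2$-monoidal category} has two monoidal structures $(\boxtimes,I)$ and $(\circ,J)$ such that $\circ$ and $J$ are lax monoidal for $\boxtimes$, compatibly with the associativity and unit constraints of $\circ$. The structure maps are
\begin{gather*}
\zeta\colon(A\circ B)\boxtimes(C\circ D)\to(A\boxtimes C)\circ(B\boxtimes D),\\
\Delta_I\colon I\to I\circ I,\qquad\mu_J\colon J\boxtimes J\to J,\qquad\iota\colon I\to J.
\end{gather*}
A \emph{monoid} always means a $\boxtimes$-monoid. Monoids form a monoidal category under $\circ$, and its comonoids are the \emph{bimonoids}.

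A functor $\Phi$ between $2$-monoidal categories is \emph{bilax monoidal} if it has a lax monoidal structure $(\phi,\phi_0)$ for $\boxtimes$ and an oplax monoidal structure $(\psi,\psi_0)$ for $\circ$ such that
\begin{align}
\psi\,\Phi(\zeta)\,\phi&=(\phi\circ\phi)\,\zeta\,(\psi\boxtimes\psi),&
\psi_0\,\Phi(\mu_J)\,\phi&=\mu_J\,(\psi_0\boxtimes\psi_0),\label{eq:bilax1}\\
\psi\,\Phi(\Delta_I)\,\phi_0&=(\phi_0\circ\phi_0)\,\Delta_I,&
\psi_0\,\Phi(\iota)\,\phi_0&=\iota.\label{eq:bilax2}
\end{align}
Here juxtaposition denotes composition of morphisms. We call $\Phi$ bilax monoidal \emph{without unit} if $\phi_0$ and the axioms involving it are omitted.

Any monoidal category with finite coproducts is $2$-monoidal with the coproduct as $\boxtimes$ \cite[Ex.~6.19]{AM}. The components of $\zeta$ are then $i_1\circ i_1$ and $i_2\circ i_2$, where $i_1$ and $i_2$ are the coproduct inclusions. By Theorem~\ref{thm:structure}, this applies to $\fAlg_k$.

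\begin{defn}
For $F_1,\dots,F_r,H\in\Lin_k$, a \emph{multimap} $(F_1,\dots,F_r)\to H$ is a natural family of $k$-linear maps
\[
F_1(M_1)\otimes\dots\otimes F_r(M_r)\to H(M_1\otimes\dots\otimes M_r).
\]
For $r=0$ this means a map $k\to H(k)$.
\end{defn}

\begin{prop}
There is a symmetric monoidal structure $(\boxtimes,I)$ on $\Lin_k$ for which maps $F_1\boxtimes\dots\boxtimes F_r\to H$ are multimaps $(F_1,\dots,F_r)\to H$. Together with composition, it makes $\Lin_k$ a $2$-monoidal category.
\end{prop}

\begin{proof}
Restriction identifies the $\kappa$-accessible objects of $\Lin_k$ with the additive functors $\Mod_k^\kappa\to\Mod_k$. Since $\Mod_k^\kappa$ is an essentially small additive symmetric monoidal category, these functors carry the convolution product of Day \cite{Day},
\[
(F\boxtimes G)(N)=\int^{M,M'\in\Mod_k^\kappa}\Hom(M\otimes M',N)\otimes_\Z\bigl(F(M)\otimes G(M')\bigr),
\]
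with unit $I(N)=N_0\otimes_\Z k$. Its iterates represent multimaps defined on $\Mod_k^\kappa$. By \eqref{eq:kan}, applied to one variable at a time, they represent multimaps to every $H\in\Lin_k$. In particular the product does not depend on $\kappa$.

Multimaps $f\colon(F_1,\dots,F_r)\to H$ and $g\colon(G_1,\dots,G_r)\to H'$ give a multimap
\[
H(g)\,f\colon(F_1\circ G_1,\dots,F_r\circ G_r)\to H\circ H'.
\]
This operation is associative, and the identity multimaps $(J,\dots,J)\to J$ are its units. By naturality it commutes with substitution of multimaps. Hence $\circ$ and $J$ are lax monoidal, compatibly with the constraints of $\circ$, which are identities.
\end{proof}

A monoid in $\Lin_k$ is thus a lax monoidal functor, and $\circ$ is the usual composition of lax monoidal functors. In particular a monoid $F$ takes associative $k$-algebras and their homomorphisms to associative $k$-algebras and homomorphisms.

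\begin{remark}\label{rem:bimodules}
By Corollary~\ref{cor:recognition}, a left exact $F\in\Lin_k$ has the form $F(M)_n=\Hom(\cO_F^n,M)$ for pro-modules $\cO_F^n$, so it is a formal bimodule. By the Yoneda lemma, a multimap $(F,G)\to H$ of formal bimodules is a family of maps $\cO_H^{m+n}\to\cO_F^m\otimes\cO_G^n$ compatible with scalars. These are the maps classified by the tensor product of \cite[\S5]{Bauer}. A bimonoid in the sense of that paper is therefore a bimonoid in $\Lin_k$ whose underlying functor is left exact.
\end{remark}

\begin{lemma}\label{lem:criterion}
An oplax monoidal functor $(\Phi,\psi,\psi_0)$ from $(\fAlg_k,\circ)$ to the category of monoids in $\Lin_k$ defines a bilax monoidal functor $\fAlg_k\to\Lin_k$. The same holds without units on both sides.
\end{lemma}

\begin{proof}
For two maps $f$ and $g$ into a monoid with multiplication $\mu$, write $f\cdot g=\mu\,(f\boxtimes g)$. Let $\phi_0$ be the unit of $\Phi(\uk)$, and put
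\[
\phi=\Phi(i_1)\cdot\Phi(i_2)\colon\Phi A\boxtimes\Phi B\to\Phi(A\sqcup B).
\]
Since $\Phi$ takes morphisms to monoid maps, the monoid axioms make this a lax monoidal structure. Since $\psi$ is natural and multiplicative, both sides of the first equation in \eqref{eq:bilax1} equal
\[
\bigl((\Phi i_1\circ\Phi i_1)\,\psi\bigr)\cdot\bigl((\Phi i_2\circ\Phi i_2)\,\psi\bigr).
\]
The map $\Phi(\mu_J)\,\phi$ is the multiplication of $\Phi J$, so the second equation says that $\psi_0$ is multiplicative. The equations \eqref{eq:bilax2} say that $\psi\,\Phi(\Delta_I)$ and $\psi_0\,\Phi(\iota)$ preserve units.
\end{proof}

\section{Linearization}\label{sec:linearization}

\subsection{Indecomposables}

Let $A$ be a formal algebra scheme, and let $k\oplus M$ be the square-zero extension of $k$ by a module $M$. Put
\[
\Indec A(M)=\ker\bigl(A(k\oplus M)\to A(k)\bigr).
\]
This functor is accessible and left exact, so it is a formal bimodule. In degree $n$ it is represented by $\mathfrak i/\mathfrak i^2$, where $\mathfrak i\subseteq\cO_A^n$ is the ideal of the zero section.

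Call a linear map $\alpha\colon M\to R$ into an algebra \emph{square-zero} if $\alpha(M)\alpha(M)=0$. Such a map extends to an algebra map $k\oplus M\to R$ and induces $\alpha^A\colon\Indec A(M)\to A(R)$. If $\beta\colon N\to R$ is a second one, then the product $\alpha\cdot\beta\colon M\otimes N\to R$ is square-zero too.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item The map $\alpha^A$ is square-zero.
\item If $\alpha$ is the inclusion of a square-zero ideal, then $\alpha^A$ is an isomorphism onto the kernel of $A(R)\to A(R/M)$.
\item There is a unique multimap $*\colon(\Indec A,\Indec A)\to\Indec A$ with
\[
\alpha^A(x)\,\beta^A(y)=(\alpha\cdot\beta)^A(x*y)
\]
for all square-zero $\alpha$ and $\beta$. It is associative, commutative and natural in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By left exactness, $A(k\oplus M\oplus M)$ is a subalgebra of $A(k\oplus M)^2$. For $x,y\in\Indec A(M)$ it contains $(x,0)$ and $(0,y)$, whose product is zero. The fold map takes these elements to $x$ and $y$, so $xy=0$.

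(2) Apply $A$ to the pullback $k\oplus M\cong k\times_{R/M}R$.

(3) The universal pair $\alpha,\beta$ consists of the inclusions of $M$ and $N$ into $T=(k\oplus M)\otimes(k\oplus N)$. Here $\alpha\cdot\beta$ is the inclusion of a square-zero ideal with quotient $(k\oplus M)\times_k(k\oplus N)$. The element $\alpha^A(x)\beta^A(y)$ vanishes in $A(k\oplus M)$ and in $A(k\oplus N)$. By left exactness and (2), it comes from a unique $x*y\in\Indec A(M\otimes N)$. Commutativity and naturality follow from uniqueness. For associativity, use the tensor product $T'$ of three square-zero extensions. Both bracketings of $x*y*z$ map to the same triple product in $A(T')$, under a map that is injective by (2).
\end{proof}

\begin{prop}\label{prop:Q}
The functor $\Indec$ is strong monoidal from $(\fAlg_k,\circ)$ to the category of monoids without unit in $\Lin_k$.
\end{prop}

\begin{proof}
Clearly $\Indec J=J$, with its usual multiplication. Let $j\colon M\to k\oplus M$ be the inclusion. For $B\in\fAlg_k$, the map $j^B$ is the inclusion of a square-zero ideal of $B(k\oplus M)$ with quotient $B(k)$. By Lemma~\ref{lem:Q}(2), $(j^B)^A$ defines a natural isomorphism
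\[
\chi\colon\Indec A(\Indec B(M))\to\Indec(A\circ B)(M).
\]
By naturality, $\alpha^{A\circ B}\chi=(\alpha^B)^A$ for every square-zero $\alpha$. Hence both ways of applying $\chi$ twice to a composite $A\circ B\circ C$ are given by $((j^C)^B)^A$. Also, $\chi$ is the identity if $A$ or $B$ is $J$.

The product of $x\in\Indec A(\Indec B(M))$ and $y\in\Indec A(\Indec B(N))$ in $\Indec A\circ\Indec B$ is $z=\Indec A(*)(x*y)$. For the universal pair $\alpha,\beta$ we have
\begin{align*}
(\alpha\cdot\beta)^{A\circ B}(\chi x*\chi y)
&=(\alpha^B)^A(x)\,(\beta^B)^A(y)=(\alpha^B\cdot\beta^B)^A(x*y)\\
&=((\alpha\cdot\beta)^B)^A(z)=(\alpha\cdot\beta)^{A\circ B}(\chi z).
\end{align*}
Since $(\alpha\cdot\beta)^{A\circ B}$ is injective, $\chi$ is multiplicative.
\end{proof}

\begin{remark}\label{rem:nounit}
The algebras $k\oplus M$ and $k$ have the same idempotents, so $\Indec\uk=0$. The only candidate for $\phi_0$ is therefore the zero map, which is the one used in \cite[\S9.1]{Bauer}. It violates the second equation in \eqref{eq:bilax2}, because $\iota\colon I\to J$ is not zero.
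\end{remark}

\subsection{Primitives}

Let $G$ be a formal module scheme, and define $\tPrim G$ and $\Prim G$ by \eqref{eq:prims}. Their components are small colimits of representable additive functors, hence accessible. A point of $G_n(R)$ is in particular a linear map $\cO_G^n\to R$. This gives natural maps
\[
\eta\colon G(R)\to\tPrim G(R)\qquad\text{and}\qquad\eta\colon G(R)\to\Prim G(R),
\]
which are additive by the definition of $\partial$. The following universal property is all that we shall use about the primitives.

\begin{prop}\label{prop:universal}
The functors $\tPrim G$ and $\Prim G$ have unique natural $k$-module structures for which $\eta$ is linear. Let $G_1,\dots,G_r$ be formal module schemes, where $r\geq0$, and let $F\in\Lin_k$.
\begin{enumerate}
\item Composition with the maps $\eta$ and with $F(R^{\otimes r})\to F(R)$ is a bijection from the multimaps $(\tPrim G_1,\dots,\tPrim G_r)\to F$ to the linear maps
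\[
G_1(R)\otimes\dots\otimes G_r(R)\to F(R)
\]
natural in $R\in\Alg_k$.
\item Suppose that $F$ is left exact. Then the same holds for $\Prim$ if $r\leq1$, and it holds for all $r$ if the pro-modules $\cO_{G_i}^n$ and $P_{G_i}^n$ are all flat.
\end{enumerate}
\end{prop}

\begin{proof}
We first ignore scalars. Fix one homogeneous component of each $G_i$, with pro-algebra $\cO_i$ and primitives $P_i$, and let $F\colon\Mod_k\to\Ab$ be additive. For a pro-module $W=\{W_\lambda\}$ put $F(W)=\lim_\lambda F(W_\lambda)$. By the Yoneda lemma, the group $F(\cO_1\otimes\dots\otimes\cO_r)$ classifies both the natural multiadditive maps
\[
\Hom(\cO_1,M_1)\times\dots\times\Hom(\cO_r,M_r)\to F(M_1\otimes\dots\otimes M_r)
\]
and the natural maps $\prod_i(\Spf\cO_i)(R)\to F(R)$. Let $\partial_i$ denote $\partial$ applied to the $i$th tensor factor. For an element $\xi$ of this group, the equation $F(\partial_i)\xi=0$ says that the first map factors through $\coker\Hom(\partial,M_i)$. It also says that the second map is additive in the $i$th variable. This proves the additive version of (1).

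If $F=\Hom(\cO_F,-)$, then the solutions of these $r$ equations are the maps from $\cO_F$ to $\bigcap_i\ker\partial_i$. For the additive version of (2) we must show that this intersection is $P_1\otimes\dots\otimes P_r$. For $r\leq1$ there is nothing to prove. Under the flatness hypothesis, the map
\[
P_1\otimes\dots\otimes P_{i-1}\otimes W\to\cO_1\otimes\dots\otimes\cO_{i-1}\otimes W
\]
is a monomorphism for every flat $W$. Take $W=\cO_i\otimes\cO_i\otimes\cO_{i+1}\otimes\dots\otimes\cO_r$. Induction on $i$ and exactness of tensoring with flat pro-modules now give
\[
\ker\partial_1\cap\dots\cap\ker\partial_i=P_1\otimes\dots\otimes P_i\otimes\cO_{i+1}\otimes\dots\otimes\cO_r.
\]

By the case $r=1$, both kinds of primitives are additive functors of formal abelian group schemes. So the additive maps $G_n\to G_{n+|c|}$ given by the scalars $c\in k$ induce the required module structures. Finally, linearity in each variable is a family of equations between natural multiadditive maps. Such an equation holds on one side of the bijection if and only if it holds on the other.
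\end{proof}

The case $r=1$ shows that $\tPrim G\to\Prim G$ is the universal map to a formal bimodule.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The statement about $\Indec$ follows from Proposition~\ref{prop:Q} and Lemma~\ref{lem:criterion}.

Let $A\in\fAlg_k$. By Proposition~\ref{prop:universal}(1) for $r=2$ and $r=0$, there are a unique multiplication and a unique unit on $\tPrim A$ that are preserved by $\eta\colon A(R)\to\tPrim A(R)$. The associativity, commutativity and unit laws are equations between multimaps with $r=3$, $2$ and $1$. They hold because they hold in $A(R)$. In the same way we obtain:
\begin{equation}\label{eq:monoidmaps}
\begin{minipage}{0.8\textwidth}
If $F$ is a monoid, then a map $f\colon\tPrim A\to F$ is a monoid map if and only if $f\eta\colon A(R)\to F(R)$ is an algebra map for all $R$.
\end{minipage}
\end{equation}
In particular $\tPrim$ is a functor to monoids.

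Let $\psi_0\colon\tPrim J\to J$ correspond to the identity of $R$, and let $\psi\colon\tPrim(A\circ B)\to\tPrim A\circ\tPrim B$ correspond to
\begin{equation}\label{eq:psi}
A(B(R))\xrightarrow{\ \eta\ }\tPrim A(B(R))\xrightarrow{\tPrim A(\eta)}\tPrim A(\tPrim B(R)).
\end{equation}
Both arrows in \eqref{eq:psi} are algebra maps, so $\psi$ and $\psi_0$ are monoid maps by \eqref{eq:monoidmaps}. Naturality, coassociativity and counitality can be checked after composing with $\eta$. The two maps $\tPrim(A\circ B\circ C)\to\tPrim A\circ\tPrim B\circ\tPrim C$ then both become
\[
\tPrim A(\tPrim B(\eta))\;\tPrim A(\eta)\;\eta,
\]
and the composites in the two counit axioms both become $\eta$. Thus $\tPrim$ is an oplax monoidal functor to monoids, and Lemma~\ref{lem:criterion} applies.

The last statement of the theorem holds because oplax monoidal functors preserve comonoids.
\end{proof}

Call a formal algebra scheme $A$ \emph{primitively flat} if all the pro-modules $\cO_A^n$ and $P_A^n$ are flat.

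\begin{thm}\label{thm:classical}
For every $k$, the functor $\Prim\colon\fAlg_k\to\Lin_k$ is oplax monoidal for composition, compatibly with $\tPrim\to\Prim$. If $A$ is primitively flat, then $\Prim A$ has a unique monoid structure for which $\tPrim A\to\Prim A$ is a monoid map. If $A$, $B$ and $C$ are primitively flat, then morphisms from $C$ to $A$, $A\circ B$ and $J$ induce monoid maps from $\Prim C$ to $\Prim A$, $\Prim A\circ\Prim B$ and $J$.

In particular, $\tPrim A\to\Prim A$ is a map of bimonoids for every primitively flat formal plethory $A$.
\end{thm}

\begin{proof}
Repeat the preceding proof with Proposition~\ref{prop:universal}(2). All the targets that occur are composites of formal bimodules, hence left exact. The oplax structure uses only the case $r=1$. The monoid structure and \eqref{eq:monoidmaps} use larger $r$, but require only the source to be primitively flat. For a morphism $C\to A\circ B$, apply \eqref{eq:monoidmaps} to the composite of $C(R)\to A(B(R))$ with the analogue of \eqref{eq:psi}. All compatibilities with $\tPrim$ follow from Proposition~\ref{prop:universal}(1), because $\tPrim\to\Prim$ commutes with $\eta$.
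\end{proof}

\section{The exact range of the classical primitives}\label{sec:sharp}

For a module $N$, let $V_N$ be the formal module scheme $R\mapsto\hom(N,R)$. Its component of degree $0$ is $\Spec\Sym N$, and the other components are obtained by shifting $N$. It is flat if $N$ is free. A morphism of formal module schemes $\rho\colon H\to V_N$ induces a map $\rho^*\colon N\to P_H^0$. We call $\rho$ \emph{split} if $\rho^*$ has a retraction. For example, the identity of $V_N$ is split, by the projection $\Sym N\to N$. Our first task is to produce split morphisms in which $H$ is flat although $N$ is not.

\subsection{Step functions}

Give the Cantor set $\{0,1\}^{\mathbf N}$ its uniform probability measure. Let $\Gamma_n$ be the group of locally constant functions from it to $k_n$, with the metric
\[
d(f,g)=\text{measure of }\{x\mid f(x)\neq g(x)\}.
\]
This metric is translation invariant, and scalars do not increase distances. So $\Gamma=(\Gamma_n)$ is a topological $k$-module, and by Section~\ref{subsec:spaces} it defines a flat formal module scheme $\underline\Gamma$.

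Distinct constant functions have distance $1$. Hence $k_n\subseteq\Gamma_n$ is closed and discrete, the quotient $T_n=\Gamma_n/k_n$ is Hausdorff, and $\Gamma_n\to T_n$ is a local homeomorphism. A continuous map from a profinite space to $T_n$ lifts to $\Gamma_n$: use local sections on the pieces of a finite clopen partition. If the map has countable image, so does this lift. Thus
\begin{equation}\label{eq:exact}
0\to\uk(R)\to\underline\Gamma(R)\to\underline T(R)\to0
\end{equation}
is exact for every $R$.

\begin{lemma}\label{lem:swindle}
Let $F\colon\Mod_k\to\Ab$ be an additive functor, and let $\theta\colon\underline\Gamma_0(R)\to F(R)$ be additive and natural in $R\in\Alg_k$. Then $\theta(1)=0$ in $F(k)$.
\end{lemma}

\begin{proof}
Let $S$ be the one-point compactification of the discrete set of finite binary words. For a word $w$, let $e(w)\in\Gamma_0$ be the characteristic function of the set of sequences beginning with $w$, and put $e(\infty)=0$. The map $e$ is continuous because $d(e(w),0)=2^{-|w|}$. So it is a point of $\underline\Gamma_0(\Lambda)$, where $\Lambda=C(S,k)$.

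Appending the letter $0$ or $1$ to each word defines two continuous self-maps of $S$ fixing $\infty$. They induce algebra endomorphisms $\sigma_0$ and $\sigma_1$ of $\Lambda$. Since $e(w)=e(w0)+e(w1)$, we have
\[
F(\id-\sigma_0-\sigma_1)\,\theta(e)=0.
\]
Define a linear map $\tau\colon\Lambda\to k$ by
\[
\tau(f)=\sum_w\bigl(f(w)-f(\infty)\bigr).
\]
The sum is finite because $f$ is locally constant. Every nonempty word is uniquely of the form $w0$ or $w1$, so
\[
\tau(f-\sigma_0f-\sigma_1f)=f(\varnothing)-f(\infty).
\]
Evaluations at $\varnothing$ and $\infty$ are algebra maps. Applying $F(\tau)$ therefore gives $0=\theta(e(\varnothing))-\theta(e(\infty))=\theta(1)$.
\end{proof}

\subsection{Linear relations as primitives}

Let $v\colon L\to k$ be a map from a finitely generated free module, and let $K$ be its kernel. It induces $v^*\colon V_k\to V_L$, and we also regard it as the point $v=v^*(1)$ of $(V_L)_0(k)$. Let $\epsilon_v,\epsilon_0\colon\Sym L\to k$ be the evaluations at $v$ and at $0$. The module $\Sym^{\geq2}L$ is free, and $\epsilon_v$ maps it into the ideal $v(L)$. We can therefore choose a linear map
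\begin{equation}\label{eq:r}
r\colon\Sym L\to L\qquad\text{with}\qquad r|_L=\id,\qquad v\,r=\epsilon_v-\epsilon_0.
\end{equation}

\begin{lemma}\label{lem:retract}
Let $(V_L)_0\xrightarrow{q}X\xrightarrow{\rho}(V_K)_0$ be maps of formal schemes whose composite is the restriction map. Let $\Pi\subseteq\cO_X$ be a sub-pro-module through which $\rho^*\colon K\to\cO_X$ factors, and on which the two points $q(v),q(0)\colon\cO_X\to k$ agree. Then $rq^*\colon\Pi\to L$ factors through $K$ and is a retraction of $\rho^*\colon K\to\Pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:r}, the map $v\,r\,q^*=q(v)-q(0)$ vanishes on $\Pi$. The map $q^*\rho^*$ is the inclusion $K\subseteq L\subseteq\Sym L$, and $r$ is the identity on $L$.
\end{proof}

Define a functor $G_v$ by the objectwise pushout
\[
G_v(R)=\bigl(V_L(R)\oplus\underline\Gamma(R)\bigr)\big/\{(cv,-c)\mid c\in\uk(R)\}.
\]
Let $q\colon V_L\to G_v$ be the canonical map. The restriction $V_L\to V_K$ kills $v$. It therefore extends, by zero on $\underline\Gamma$, to a map $\rho\colon G_v\to V_K$.

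\begin{prop}\label{prop:Gv}
The functor $G_v$ is a flat formal module scheme. The map $rq^*\colon P_{G_v}^0\to L$ factors through $K$ and is a retraction of $\rho^*$. In particular $\rho\colon G_v\to V_K$ is split.
\end{prop}

\begin{proof}
By \eqref{eq:exact} there is an objectwise exact sequence
\[
0\to V_L\to G_v\to\underline T\to0.
\]
Let $S\subseteq T_n$ be countable and compact. A continuous lift $S\to\Gamma_n$ gives a section of $(G_v)_n\to\underline T_n$ over $\underline S$. The preimage of $\underline S$ is thus isomorphic to $(V_L)_n\times\underline S$, which is represented by a flat algebra. The functor $(G_v)_n$ is the filtered union of these preimages, so it is a flat formal scheme.

Apply Lemma~\ref{lem:swindle} to
\[
\underline\Gamma_0(R)\to(G_v)_0(R)\xrightarrow{\ \eta\ }\Hom(P_{G_v}^0,R).
\]
The image of $1$ in $G_v(k)$ is $q(v)$, so the point $q(v)$ vanishes on $P_{G_v}^0$. So does the point $q(0)$, since $\eta$ is additive. Now use Lemma~\ref{lem:retract}.
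\end{proof}

\subsection{Construction of the plethories}

\begin{lemma}\label{lem:plethory}
Let $G$, $H$ and $Z$ be formal module schemes, and let $b\colon G(R)\otimes H(R)\to Z(R)$ be a natural linear map. There is a formal plethory $A$ with underlying module scheme $J\oplus\uk\oplus G\oplus H\oplus Z$ in which the product of $g\in G(R)$ and $h\in H(R)$ is $b(g\otimes h)$. It is flat if $G$, $H$ and $Z$ are.
\end{lemma}

\begin{proof}
On $G\oplus H\oplus Z$, define $gh=b(g\otimes h)$, define $hg$ by graded commutativity, and let all other products between the summands be zero. Triple products vanish, so this multiplication is associative. Odd elements square to zero. Let $B=\uk\oplus G\oplus H\oplus Z$, and let $\delta$ be the composite $B\to\uk\to B\circ B$. Both $(\delta\circ B)\,\delta$ and $(B\circ\delta)\,\delta$ factor through the augmentation $B\to\uk$. They are equal because $\uk$ is initial.

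Now adjoin a counit by putting $A=J\times B$. Then
\[
A\circ A=A\times(B\circ A)=J\times B\times B\times(B\circ B).
\]
Let the counit be the projection to $J$, and define the comultiplication by $(x,y)\mapsto(x,y,y,\delta y)$. The counit axioms are immediate. The functor $A\circ A\circ A$ is the product of one copy of $J$, three of $B$, three of $B\circ B$, and one of $B\circ B\circ B$. On these factors the two iterated comultiplications have the same components, namely $x$, $y$, $\delta y$, and $(\delta\circ B)\delta y=(B\circ\delta)\delta y$.
\end{proof}

\begin{prop}\label{prop:counter}
Let $\rho\colon H\to V_N$ be a split morphism, where $N$ is not flat. Then there is a formal plethory $A$, flat if $H$ is, such that $P_A^0$ is not flat and the primitives of $A$ are not closed under comultiplication.
\end{prop}

\begin{proof}
Let $s\colon P_H^0\to N$ be a retraction of $\rho^*$. Since $N$ is not flat, there is a finitely generated homogeneous ideal $\mathfrak a$ for which $\mathfrak a\otimes N\to N$ is not injective. Write $\mathfrak a=v(L)$ with $v\colon L\to k$ and $K=\ker v$ as above. We obtain a free module $C$ of rank one and a map $t\colon C\to L\otimes N$ such that
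\begin{equation}\label{eq:t}
(v\otimes\id)\,t=0,\qquad t(C)\not\subseteq\operatorname{im}(K\otimes N\to L\otimes N).
\end{equation}
Consider the pairing
\[
V_L(R)\otimes H(R)\xrightarrow{\id\otimes\rho}V_L(R)\otimes V_N(R)\to V_{L\otimes N}(R)\xrightarrow{\ t^*\ }V_C(R),
\]
whose middle arrow uses the multiplication of $R$. By \eqref{eq:t} it vanishes on $\uk(R)v\otimes H(R)$. So it extends, by zero on $\underline\Gamma(R)\otimes H(R)$, to a pairing $b\colon G_v(R)\otimes H(R)\to V_C(R)$. Let $A$ be the formal plethory that Lemma~\ref{lem:plethory} assigns to $b$. By Proposition~\ref{prop:Gv}, it is flat if $H$ is. The module $N$ is a retract of $P_H^0$, which is a retract of $P_A^0$. Hence $P_A^0$ is not flat.

The projection $A\to V_C$ gives a map $z\colon C\to P_A^0$. Pull back $\psi_\times z\colon C\to\cO_A^0\otimes\cO_A^0$ along
\[
(V_L)_0\times H_0\xrightarrow{q\times\id}(G_v)_0\times H_0\to A_0\times A_0.
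\]
By the definition of $b$, the result is the composite
\[
C\xrightarrow{\ t\ }L\otimes N\xrightarrow{\mathrm{incl}\otimes\rho^*}\Sym L\otimes P_H^0\to\Sym L\otimes\cO_H^0.
\]
The last arrow is a monomorphism because $\Sym L$ is flat.

Suppose that the primitives of $A$ are closed under comultiplication. The inclusions of $G_v$ and $H$ into $A$ are additive, so they pull primitives back to primitives. It follows that $(\mathrm{incl}\otimes\rho^*)\,t$ lands in the image of
\[
q^*\otimes\id\colon P_{G_v}^0\otimes P_H^0\to\Sym L\otimes P_H^0.
\]
Applying $r\otimes s$, we find that $t$ lands in the image of $rq^*\otimes s\colon P_{G_v}^0\otimes P_H^0\to L\otimes N$. By Proposition~\ref{prop:Gv}, this map factors through $K\otimes N$. This contradicts \eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume (a). Then (b) is Proposition~\ref{prop:flatbicomplete}. If $A$ is flat, then $P_A^n$ is the kernel of a map between flat pro-modules, which gives (c). So $A$ is primitively flat, and (d) follows from Theorem~\ref{thm:classical}.

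Next, (d) implies (e) for each individual $A$. By Remark~\ref{rem:bimodules}, the multiplication of $\Prim A$ is given by maps $P_A^{m+n}\to P_A^m\otimes P_A^n$. If $\tPrim A\to\Prim A$ is a monoid map, then $\eta\colon A(R)\to\Prim A(R)$ is multiplicative. This says that these maps lift the restrictions of $\psi_\times$.

If (a) fails, there is a map $u\colon L'\to k$ from a finitely generated free module whose kernel $N$ is not flat. By Proposition~\ref{prop:Gv}, the morphism $G_u\to V_N$ is split and has flat source. By Proposition~\ref{prop:counter}, both (c) and (e) fail.

Now assume (b), and let $v\colon L\to k$ and $K$ be as before. We must show that $K$ is flat. Write $G^+=\uk\oplus G$ for the square-zero extension by a formal module scheme $G$. Let $q\colon V_L^+\to Y$ be the coequalizer in $\fAlg_k^f$ of the maps $V_k^+\rightrightarrows V_L^+$ induced by $v^*$ and by $0$. Choose a free presentation $F_1\to F_0\to K\to0$. The restriction $V_L^+\to V_{F_0}^+$ coequalizes the pair and has flat target, so it equals $\rho q$ for some $\rho\colon Y\to V_{F_0}^+$. Consider the maps $V_{F_0}^+\rightrightarrows V_{F_1}^+$ induced by restriction and by $0$. They agree after composition with $\rho q$. Since their target is flat, they agree after composition with $\rho$. Hence $\rho$ factors through $V_K^+$.

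In degree $0$ we obtain maps $(V_L)_0\to Y_0\to(V_K)_0$ whose composite is the restriction map, and $q(v)=q(0)$. By Lemma~\ref{lem:retract}, $K$ is a retract of the flat pro-module $\cO_Y^0$. So $K$ is flat, which proves (a).

Finally, let $A$ range over all formal plethories. If $\wdim k=0$, then every $A$ is primitively flat, so (c), (d) and (e) hold. Otherwise choose a module $N$ that is not flat, and apply Proposition~\ref{prop:counter} to the identity of $V_N$. Then (c) and (e) fail, and hence so does (d).
\end{proof}

The step functions serve to treat all rings at once. Over particular rings, the failure already occurs for ordinary plethories.

\begin{example}\label{exa:affine}
We work with ungraded rings, as in \cite{BW}. Let $k=\F_2[a,b,c]$, let $\mathfrak m$ be the ideal generated by $a$, $b$ and $c$, and let $v=(a,b,c)\in k^3$. The set $G(R)=\{(x,y)\in R\times R^3\mid x^2=0\}$ is an $R$-module under
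\[
(x,y)+(x',y')=(x+x',\,y+y'+xx'v),\qquad\lambda(x,y)=(\lambda x,\lambda^2y).
\]
Let $Z(R)$ be $R$ with $\lambda$ acting by $\lambda^2$. Then $\det(v,y,y')$ is a symmetric $R$-bilinear pairing $G(R)\times G(R)\to Z(R)$. It makes $B(R)=R\oplus G(R)\oplus Z(R)$ a commutative $R$-algebra in which $Z$ annihilates $G\oplus Z$. The map $B\to J=J\circ J\to B\circ B$ is coassociative, so $A=J\times B$ is a plethory as in Lemma~\ref{lem:plethory}. Its coordinate ring is a finitely generated $k$-algebra and a free $k$-module.

Let $f$ be an additive function on $G$, and let $\ell$ be the linear part of $f(0,y)$. The function $f(x,0)$ is linear in $x$. Hence the identity $(x,0)+(x',0)=(x+x',0)+(0,xx'v)$ forces $\ell(v)=0$, and so the coefficients of $\ell$ lie in $\mathfrak m$. In any sum of products $f(x,y)f'(x',y')$ of additive functions, the coefficient of $y_1y_2'$ therefore lies in $\mathfrak m^2$. The coordinate $z$ of $Z$ is an additive function on $A$, but $\psi_\times z$ restricts to $\det(v,y,y')$ on $G\times G$, where that coefficient is $c$. Thus the additive elements of $A$ are not closed under comultiplication.
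\end{example}

\section{Formal plethories from cohomology theories}\label{sec:top}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Let $k=E^*(\mathrm{pt})$, and grade everything cohomologically. In this proof $K$ and $K'$ denote finite complexes. By \cite[\S4.1]{Bauer}, where no condition is placed on $k$, the K\"unneth map $\hat E^*X\otimes\hat E^*Y\to\hat E^*(X\times Y)$ is an isomorphism whenever $\hat E^*X$ is flat. Consequently the operations on the spaces $\uE_n$ make $A=A_E$ a formal algebra scheme.

Sending $x\colon K\to\uE_n$ to $x^*$ defines a natural algebra map $\gamma\colon E^*K\to A(E^*K)$. For any functor $Y\colon\Alg_k\to\Set$, composition with $\gamma$ identifies the natural maps $A_{n_1}\times\dots\times A_{n_r}\to Y$ with the maps
\[
E^{n_1}K\times\dots\times E^{n_r}K\to Y(E^*K)
\]
natural in $K$. Indeed, both sets are $\lim Y(E^*K')$, taken over the finite subcomplexes $K'$ of $\uE_{n_1}\times\dots\times\uE_{n_r}$. So for $Y\in\fAlg_k$, the morphisms $A\to Y$ correspond to the natural algebra maps $E^*K\to Y(E^*K)$.

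Let $\epsilon\colon A\to J$ and $\Delta\colon A\to A\circ A$ correspond to the identity and to $A(\gamma)\,\gamma$. After composition with $\gamma$, the composites in the counit axioms become $\gamma$, and both sides of the coassociativity axiom become $A(A(\gamma))\,A(\gamma)\,\gamma$. Hence $A$ is a formal plethory, and $\gamma$ makes each $E^*K$ a coalgebra over the comonad $A$. By the Yoneda lemma, $\gamma$ is a coaction $\Spec E^*K\to(\Spec E^*K)\circ A$. The colimit over $K\subseteq X$ is a coaction on $\Spf\hat E^*X$. The statements about bimonoids follow from Theorems~\ref{thm:linear} and~\ref{thm:classical}.

Now let $X$ be a CW-complex with $E_*X$ flat. We claim that the Kronecker pairing gives an isomorphism
\begin{equation}\label{eq:kronecker}
(E_*X\otimes M)_0\to\colim_{K\subseteq X}\Hom(E^*K,M).
\end{equation}
By flatness and induction on cells, $E_*X\otimes E^*K\cong(E\wedge X_+)^*K$. Let $\xi_K\in E_*X\otimes E^*K$ correspond to the inclusion $K\subseteq X$. Pairing $\xi_K$ with $x\in E_*K$ gives the image of $x$ in $E_*X$. For sufficiently large $K'$, the class $\xi_K$ comes from an element of $E_*K'\otimes E^*K$ that represents the inclusion $K\subseteq K'$. Pairing this element with $y\in E^*K'$ gives $y|_K$. These two facts show that $f\mapsto(\id\otimes f)\xi_K$ is inverse to \eqref{eq:kronecker}.

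By Lazard's theorem \cite{Lazard}, $E_*X$ is a filtered colimit of finitely generated free modules. By \eqref{eq:kronecker}, $\hat E^*X$ is isomorphic to the system of their duals, so it is flat. Suppose finally that every $E_*\uE_n$ is flat, and put $H=E_*\uE_n$, with augmentation $\varepsilon$. Under \eqref{eq:kronecker}, the map $\Hom(\partial,M)$ is induced by
\[
H\otimes H\to H,\qquad x\otimes y\mapsto xy-x\,\varepsilon(y)-\varepsilon(x)\,y.
\]
The cokernel of this map is $QH$, which gives the formula for $\tPrim A_E$.
\end{proof}

If the modules $QE_*\uE_n$ are flat as well, as they are for $MU$ and $BP$ \cite{BJW}, then $\tPrim A_E$ is left exact and so equals $\Prim A_E$. The classical primitives of these particular plethories are therefore bimonoids, although by Theorem~\ref{thm:sharp} their coefficient rings carry flat formal plethories whose primitives are not closed under comultiplication.

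\end{document}
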